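# Resonance Types and Maximal Response in Unidirectionally Coupled Duffing Oscillators with Fractional Damping

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies a harmonically forced Duffing oscillator that drives a second one through a one-way spring, with Caputo damping in both. Recent simulations distinguished transmitted from storage-dominated resonance through the time-averaged coupling power, and found stronger amplification at low fractional order. We analyze the full nonlinear system rigorously. Every solution is bounded and has strictly negative mean coupling power, which represents energy flowing into the receiver. Both resonances nevertheless exist as exact periodic responses at the simulated parameter values, where an absorption ratio separates them. Our main result gives the largest amplitude that the receiver can sustain, over all forcing frequencies and initial conditions. As the common fractional order $q$ tends to zero, it is asymptotic to $0.4218\ldots\times(F/\mu_1)\,q^{-1}\ln(1/q)$, where $F$ is the forcing amplitude and $\mu_1$ the driver damping coefficient. It is reached by locking to a high harmonic of the driver, and at leading order it depends on neither the coupling strength nor the detuning.

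## I. Introduction

One-way coupling allows a resonance excited in one oscillator to appear in another. Coccolo and Sanjuán studied this transmission, and its superposition with other resonances, in Duffing systems with delay [2, 3]. For viscously damped chains, Rajamani and Rajasekar used a single-harmonic approximation to predict an amplitude that saturates along the chain [4].

Rouaida, Coccolo and Sanjuán [1] replaced the delay by fractional damping. Their simulations show two receiver peaks. They call the first transmitted and the second storage-dominated, because at the second the mean coupling power is clearly negative, which they read as a release of stored energy. They also report that low fractional order and detuning increase the response. These findings are numerical, and they leave open how large the response can be.

Several analytical tools bear on this question. Dissipativity and Lyapunov functionals for fractional damping are treated in [5, 6], and ultimate bounds for the viscous Duffing equation in [7]. Harmonic balance can be made rigorous by the methods of Cesari and Urabe [8, 9]. Melnikov theory determines which conservative orbits survive weak forcing and damping [10, 11], and more resonances are known to survive as the damping decreases [10, 12]. That theory follows a fixed orbit, however, and does not bound all motions of a system with memory.

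The present paper answers three questions. First, what does the coupling power measure? Theorem 1 shows that its mean is minus the dissipation of the receiver and is always strictly negative, which corrects the interpretation in [1]. Second, are there two distinct resonances? Theorem 2 proves that there are, with explicit enclosures at the parameter values of [1]. Third, how much amplification is possible? Theorem 3 gives the sharp asymptotic answer for small fractional order. The optimum belongs to a regime not identified in [1], and exceeds the largest driver amplitude by the unbounded factor $(2/\pi)\ln(1/q)$.

Section II presents the model and Sec. III the diagnostics. Section IV contains the results and their proofs, which use no simulations. Section V gives the conclusions.

## II. Mathematical model: driver and receiver with fractional damping

The system of [1] is

$$\ddot x+\mu_1D^{q_1}x+\omega_1^2x+\beta x^3=F\cos\Omega t,\tag{1}$$

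$$\ddot y+\mu_2D^{q_2}y+\omega_2^2y+\beta y^3+c(y-x)=0,\tag{2}$$

with positive constants and Caputo derivatives of orders $q_j\in(0,1)$ starting at $t=0$. Multiplying $x,y,F$ by $\sqrt\beta$, we take $\beta=1$ in all proofs. Both equations then have the form

$$\ddot u+\mu D^qu+\kappa u+u^3=f(t),\tag{3}$$

with $\kappa_1=\omega_1^2$ for the driver, and $\kappa_2=\omega_2^2+c$, $f=cx$ for the receiver. Local existence, uniqueness and continuous dependence follow by writing (3) as a Volterra equation.

Extend $u$ to $t<0$ by the constant $u(0)$. The Caputo derivative then has the standard Marchaud and diffusive forms [6, 13]

$$D^qu(t)=\frac{q}{\Gamma(1-q)}\int_0^\infty\frac{u(t)-u(t-s)}{s^{1+q}}\,ds=K_q\int_0^\infty\psi(s,t)\,s^{q-1}ds,\tag{4}$$

where $K_q=\sin(\pi q)/\pi$ and $\psi(s,t)=\int_0^\infty e^{-sr}\dot u(t-r)\,dr$. We note that

$$\partial_t\psi=\dot u-s\psi,\qquad |\psi|\le\min\left(2\sup|u|,\ s^{-1}\sup|\dot u|\right),\tag{5}$$

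with suprema taken over the past.

A *steady response* is a solution on the whole real line, with bounded displacements and velocities, derivative (4), and any forcing phase. This is the usual setting for periodic motion with fractional damping [14]. If a Caputo solution is bounded, its translates by times $t_i\to\infty$ have a subsequence converging locally in $C^1$ to a steady response, by Arzelà–Ascoli and dominated convergence in (4). Bounds on steady responses are therefore ultimate bounds on bounded Caputo solutions.

## III. Diagnostic framework and parameter sets

The energy stored in the memory and the dissipation rate are

$$E_m=\frac{\mu K_q}{2}\int_0^\infty\psi^2s^{q-1}ds,\qquad \mathcal D=\mu K_q\int_0^\infty\psi^2s^{q}\,ds .$$

By (3)–(5), the total energy $H=\frac12\dot u^2+\frac12\kappa u^2+\frac14u^4+E_m$ satisfies

$$\dot H=f\dot u-\mathcal D.\tag{6}$$

Subscripts 1 and 2 on $H$, $\mathcal D$ and the parameters refer to driver and receiver. For the coupling power $P_c=c(y-x)\dot y$ of [1], Eq. (6) gives

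$$\frac{d}{dt}\left(H_2-\tfrac12cy^2\right)=-P_c-\mathcal D_2.\tag{7}$$

Thus negative $P_c$ means that the spring does positive work on the receiver.

For periodic motion write $u=\operatorname{Re}\sum_{n\ge0}u_ne^{in\Omega t}$. The linear part of (3) multiplies $e^{i\Omega t}$ by $-R+id$, where

$$R(\Omega)=\Omega^2-\kappa-\mu\Omega^q\cos\tfrac{\pi q}{2},\qquad d(\Omega)=\mu\Omega^q\sin\tfrac{\pi q}{2}.$$

Multiplying (3) by $\dot u$ and averaging gives

$$\langle f\dot u\rangle=\frac\Omega2\sum_n n\operatorname{Im}(f_n\bar u_n)=\frac{\Omega\, d(\Omega)}{2}\sum_nn^{1+q}|u_n|^2 .\tag{8}$$

For the driver this implies $|x_1|\le F/d_1$. For the receiver, (8) equals $-\langle P_c\rangle$. By the Cauchy–Schwarz inequality, the *absorption ratio*

$$\mathcal A=\frac{d_2^2\sum_n n^{1+q_2}|y_n|^2}{c^2\sum_n n^{1-q_2}|x_n|^2}\tag{9}$$

is at most 1. It is the power absorbed by the receiver, divided by the upper bound that the driver motion imposes on that power. We also use the transmissibility $T=|y_1|/|x_1|$ and the phase difference $\phi_{yx}=\arg(y_1/x_1)$. For sinusoidal motion, $\mathcal A=\sin^2\phi_{yx}$.

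For general solutions of (1) and (2), let $|X|=\limsup_{t\to\infty}|x|$ and $|Y|=\limsup_{t\to\infty}|y|$. Let $X_{\max}$ and $Y_{\max}$ be their suprema over all $\Omega>0$ and all initial conditions.

We consider two parameter settings. The first contains the baseline ($\omega_2=2.5$) and detuned ($\omega_2=1$) cases of [1]:

$$\omega_1=c=2,\quad \beta=F=1,\quad \mu_1=\mu_2=0.5,\quad q_1=q_2=0.1,\quad 1\le\omega_2\le2.5.\tag{10}$$

In the second, $q_1=q_2=q\to0$, while $\omega_1,\omega_2,\mu_1,\mu_2,\beta,c,F$ stay in a compact subset of $(0,\infty)$. There we write $\ell=\ln(1/q)$. The symbol $a\sim b$ means $a/b\to1$, and $a\asymp b$ means that $a/b$ lies between positive constants.

## IV. Results and discussion

We start with a single oscillator at large amplitude. We then treat the coupling power, the two resonances and the maximal response.

### A. Reference motion of a single oscillator

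Let $2\pi/\nu$ be the period of the Jacobi function $\operatorname{cn}$ with modulus $1/\sqrt2$, so that $\nu=0.8472\ldots$. The function $\Phi(\theta)=\nu^{-1}\operatorname{cn}(\theta/\nu)$ solves $\Phi''+\Phi^3=0$. It has period $2\pi$, amplitude $1/\nu$ and energy $\mathcal E=1/(4\nu^4)$. Its Fourier series is [15]

$$\Phi(\theta)=\sum_{n\text{ odd}}\Phi_n\cos n\theta,\qquad \Phi_n=2\sqrt2\operatorname{sech}\frac{n\pi}{2}.\tag{11}$$

We put $S=\sum n\Phi_n^2=1.278\ldots$ and $\Lambda=\Phi_1/(\nu S)=1.0407\ldots$.

Given a scale $w\ge1$ and a time $t_*$, set $\tau=w(t-t_*)$ and $U=u/w$. Equation (3) becomes

$$U''+U^3=p:=\hat f-\hat\kappa U-\hat\mu D^qU,\qquad \hat f=w^{-3}f,\quad\hat\kappa=w^{-2}\kappa,\quad\hat\mu=w^{q-2}\mu .\tag{12}$$

If $H\le\mathcal Ew^4$ over the past, then $|U|\le1/\nu$ and $U'$ is bounded. By (5), uniformly in $q$,

$$p=O\left(w^{q-2}+w^{-3}\sup|f|\right),\qquad w^{-4}H=\tfrac12U'^2+\tfrac14U^4+O(w^{q-2}).\tag{13}$$

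In the coordinates $(U,U')=(B\Phi(\theta),B^2\Phi'(\theta))$ with $B>0$, we have $\frac12U'^2+\frac14U^4=\mathcal EB^4$ and

$$B'=\nu^4p\,\Phi'(\theta)/B,\qquad \theta'=B-\nu^4p\,\Phi(\theta)/B^2 .\tag{14}$$

**Lemma 1.** Take a sequence of solutions of (3) with $w\to\infty$, $q\to q_0\in[0,1)$, bounded $\kappa,\mu$, and $\sup|f|=o(w^3)$. For Caputo solutions assume $wt_*\to\infty$. Suppose that $H\le\mathcal Ew^4$ for $t\le t_*$ and that $H(t_*)\sim\mathcal Ew^4$. Then, along a subsequence, $U\to\Phi(\cdot+\theta_0)$ locally in $C^1(-\infty,0]$, and

$$\liminf\frac{\mathcal D(t_*+\tau/w)}{\mu K_qw^{3+q}}\ge G(\tau+\theta_0)\qquad(\tau\le0).$$

Here $G$ is continuous, positive and $2\pi$-periodic. If $q_0=0$, its mean is $\pi S/4$.

*Proof.* By (13), $p\to0$ uniformly and $B(0)\to1$, which gives the convergence of $U$. Substituting $s=w\sigma$, the quotient equals

$$\int_0^\infty\sigma^q\left(\int_0^\infty e^{-\sigma r}U'(\tau-r)\,dr\right)^2d\sigma .$$

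The inner integral converges by dominated convergence. Fatou's lemma gives the inequality, with $G$ defined by the same expression for $\Phi$ and $q_0$. It is positive because the Laplace transform is injective. For $q_0=0$ its mean is $\sum\frac12\Phi_n^2\int_0^\infty n^2(n^2+\sigma^2)^{-1}d\sigma=\pi S/4$. ∎

### B. Boundedness and the sign of the coupling power

**Theorem 1.** For all parameter values, every solution of (1) and (2) is global and bounded, and $X_{\max}$ and $Y_{\max}$ are finite. For each solution there are $\mathcal D_0>0$ and $C$ such that

$$\frac1L\int_t^{t+L}P_c\,dt'\le-\mathcal D_0+\frac CL\qquad(t\ge0,\ L>0).$$

*Proof.* Consider (3) with bounded $f$. Since $\dot H\le|f|\sqrt{2H}$, solutions are global. If $H$ were unbounded, there would be times $t_*\to\infty$ with $H(t_*)=\max_{t\le t_*}H=\mathcal Ew^4\to\infty$.

On $[t_*-1/w,t_*]$ the work of $f$ is $O(w)$. By Lemma 1, the dissipated energy is at least a positive multiple of $w^{2+q}$. Hence $H(t_*)<H(t_*-1/w)$ for large $w$, a contradiction.

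The same comparison, at a time where $H\ge\sup H-1$, bounds all steady responses in terms of the parameters and $\sup|f|$. We apply both conclusions first to the driver and then to the receiver.

Now suppose that $\mathcal D_2(t_i)\to0$ with $t_i\to\infty$. By Fatou's lemma, a limiting steady response has $\psi_2(s,0)=0$ for almost all $s$. Then $y$ is constant for $t\le0$. So is $x$ by (2), and so is the forcing by (1), which is false. Therefore $\liminf\mathcal D_2>0$, and integrating (7) completes the proof. ∎

The theorem covers chaotic as well as periodic motion. All stored energies, including $E_m$, are bounded and contribute nothing to long-time averages. A negative $\langle P_c\rangle$ is therefore the power that the receiver takes in and dissipates, and its sign cannot distinguish between resonances.

### C. Baseline and detuned response: the two resonances

We identify a resonance by phase quadrature between an oscillator and the force acting on it [16].

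**Theorem 2.** For every parameter set in (10), there are two periodic steady responses with the following properties. In the first, the driver is in quadrature with the external force.

| | Transmitted | Storage-dominated |
|---|---|---|
| $\Omega$ | $[8,10]$ | $[2.6,4.4]$ |
| $\lvert x_1\rvert$ | $[9.5,10.5]$ | $[0.09,0.175]$ |
| $\lvert y_1\rvert$ | $[8.2,12.5]$ | $[2.2,3.5]$ |
| $T$ | $[0.78,1.32]$ | $[20,24]$ |
| $\phi_{yx}$ | $[-0.1,0]$ | $-\pi/2$ |
| $\langle P_c\rangle$ | below $-25$ | $(-2.6,0)$ |
| $\mathcal A$ | below $0.005$ | above $0.86$ |

The proof eliminates the higher harmonics, in the manner of Cesari [8], with constants that hold at any amplitude. We use the submultiplicative norm $\|u\|=\sum|u_n|$. A subscript $h$ denotes a sum of odd harmonics $n\ge3$.

**Lemma 2.** Let $a>0$, $R(\Omega)\ge0.6a^2$ and $\|f_h\|\le0.009a^3$. There is $u_h$, continuous in $(a,\Omega,f_h)$ and with $\|u_h\|\le0.0875a$, such that $u=a\cos\Omega t+u_h$ solves (3) with $f=\operatorname{Re}(f_1e^{i\Omega t})+f_h$. Here

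$$f_1=a(\gamma a^2-R)+i\left[(1+\eta)\,d\,a+\zeta\right],\tag{15}$$

where $0.67\le\gamma\le0.83$, $\eta=a^{-2}\sum_{n\ge3}n^{1+q}|u_n|^2\le0.055$, and $|\zeta|\le0.225\|f_h\|$.

*Proof.* With $\vartheta=\Omega t$, the equations for $n\ge3$ are

$$\left[R(n\Omega)-\tfrac32a^2-id(n\Omega)\right]u_n=\left[\tfrac14a^3\cos3\vartheta+\tfrac32a^2u_h\cos2\vartheta+Q-f_h\right]_n,$$

where $Q=3au_h^2\cos\vartheta+u_h^3$. Since $R(n\Omega)\ge n^2R(\Omega)$, the left factor has modulus at least $(0.6n^2-1.5)a^2$. This is $3.9a^2$ for $n=3$ and at least $13.5a^2$ for $n\ge5$.

Consider the set $|u_3|\le0.075a$, $\sum_{n\ge5}|u_n|\le0.0125a$, on which $\|Q\|\le0.0237a^3$. The third harmonic of $\frac32a^2u_h\cos2\vartheta$ is $\frac34a^2u_5$. Solving for the left side therefore maps the set into itself, because

$$\frac{0.25+0.0094+0.0237+0.009}{3.9}<0.075,\qquad\frac{0.1313+0.0237+0.009}{13.5}<0.0125 .$$

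The Lipschitz constant is at most $(1.5+0.525+0.023)/3.9<1$. The fixed point exists and is continuous in the data, and the growth of the divisors makes it $C^2$.

Define $f_1$ by the equation for $n=1$. The first harmonic of $u^3$ is $\frac34a^3+\frac34a^2u_3+Q_1$, which lies within $0.08a^3$ of $\frac34a^3$. This gives the real part of (15).

The bounds above also give $3|u_3|\le0.225a$ and $\sum_{n\ge5}n|u_n|\le0.0625a$. Hence $\eta\le0.225^2+0.0625^2<0.055$. The imaginary part of (15) is the exact identity (8), with $\zeta=-a^{-1}\sum_{n\ge3}n\operatorname{Im}(f_n\bar u_n)$. ∎

*Proof of Theorem 2.* We use the Poincaré–Miranda theorem [17]: a continuous map from a box in $\mathbb R^k$ to $\mathbb R^k$ has a zero if its $i$th component has opposite weak signs on the two $i$th faces, for every $i$. Under (10),

$$d_1=d_2=d=0.07821\ldots\times\Omega^{0.1},\qquad R_1=\Omega^2-4-0.4938\ldots\times\Omega^{0.1},$$

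and $R_2-R_1\in[-4.25,1]$. Each $R_j$ is increasing where it is positive, so its value determines $\Omega$. Write $a=|x_1|$ and $b=|y_1|$.

*Transmitted response, driver.* Take the box $a\in[9.5,10.5]$, $g=R_1/a^2\in[0.67,0.83]$. On it $\Omega\in[8,10]$ and $d\in[0.096,0.099]$.

The real part $a^3(\gamma-g)$ of (15) changes sign between the $g$ faces. The imaginary part is at most $1.055\cdot0.099\cdot9.5<1$ at $a=9.5$, and at least $0.096\cdot10.5>1$ at $a=10.5$. So $f_1=i$ at some point of the box, and we fix this driver motion.

*Transmitted response, receiver.* Now $R_2\in[56,93]$. Take the box $g=R_2/b^2\in[0.6,0.83]$, $\phi\in[0,0.1]$, on which $b\in[8.2,12.5]$. Shift the driver in time so that $x_1=ae^{i\phi}$. The receiver has $\|f_h\|\le1.84<0.009b^3$ and $|\zeta|\le0.42$, and we must solve $f_1=2ae^{i\phi}$.

- At $g=0.83$, $\operatorname{Re}f_1\le0$. At $g=0.6$, $\operatorname{Re}f_1\ge0.07b^3>38>2a$.
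- At $\phi=0$, $\operatorname{Im}f_1\ge0.096\cdot8.2-0.42>0$. At $\phi=0.1$, $\operatorname{Im}f_1\le1.055\cdot0.099\cdot12.5+0.42<1.73<2a\sin0.1$.

Hence a solution exists.

*Storage-dominated response.* Take the box $g=R_2/b^2\in[0.67,0.83]$, $T\in[20,24]$, $b\in[2.2,3.5]$, with $a=b/T$. On it $\Omega\in[2.6,4.4]$, $d\in[0.086,0.091]$, $a\le0.175$ and $R_1>2$.

Apply Lemma 2 to the driver and shift time so that $x_1=ia$. The receiver then has $\|f_h\|\le0.175a<0.009b^3$ and $|\zeta|\le0.04a$. We need $f_1=2ia$ for the receiver and $|f_1|=1$ for the driver.

- The receiver's $\operatorname{Re}f_1=b^3(\gamma-g)$ changes sign between the $g$ faces.
- The receiver's $\operatorname{Im}f_1/a=(1+\eta)dT+\zeta/a$ is below $1.97$ at $T=20$ and above $2.02$ at $T=24$.
- The driver's $|f_1|$ is at most $0.11(8.27+0.1)<1$ at $b=2.2$, and at least $0.145\cdot7.17>1$ at $b=3.5$.

Hence a solution exists. In both cases a time shift restores the phase of the external force.

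Finally, (8) gives $-\langle P_c\rangle=\frac12\Omega d(1+\eta)b^2$, which yields the stated powers. In the first case (9) gives $\mathcal A\le1.055(0.099\cdot1.32)^2/4<0.005$. In the second, $(1+\eta)dT\ge1.96$ gives $\mathcal A\ge1.96^2/(4\cdot1.055^2)>0.86$. ∎

Both responses are close to extremal. In the first, $|x_1|$ is within 6% of the bound $F/d_1$. In the second, the receiver absorbs more than 86% of the largest power that the driver motion allows.

The coupling power is more than nine times as negative in the transmitted response, which reverses the ordering used in [1]. Neither its sign nor its size identifies the type of resonance, whereas $\mathcal A$ differs by a factor above 170.

### D. Maximal response at small fractional order

We now turn to the second parameter setting and define

$$X_*=\frac{2\Lambda F}{\pi\mu_1q}.$$

**Theorem 3.** As $q\to0$, the Caputo system (1) and (2) satisfies

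$$X_{\max}\sim X_*,\qquad Y_{\max}\sim\frac2\pi X_*\ln\frac1q=\frac{4\Lambda F}{\pi^2\mu_1}\,\frac{\ln(1/q)}{q}.\tag{16}$$

Moreover, fix $\varepsilon\in(0,1)$ and take $\Omega=(1-\varepsilon)\nu\sqrt\beta X_*$. For all small $q$ and every odd $n\le(1-\varepsilon)(2/\pi)\ell$, there is a solution whose receiver is locked to the $n$th harmonic of the driver, with

$$|X|\sim(1-\varepsilon)X_*,\qquad|Y|\sim n|X|.\tag{17}$$

The mechanism is as follows. A hardening receiver reaches $n$ times the driver amplitude by oscillating $n$ times faster. The harmonic that sustains this motion has relative size about $e^{-n\pi/2}$, and it must overcome a loss of order $q$.

We prove the upper bounds here and (17) in the next subsection. Since $\varepsilon$ is arbitrary, together they give (16).

Put $d_0=\pi\mu_1q/2$ and $w_*=\nu X_*=F\Phi_1/(Sd_0)$. Since $w_*\asymp1/q$, we have $w^{q-2}=O(q^2)$ whenever $w\ge(1-\varepsilon)w_*$. By Theorem 1 and Sec. II, it suffices to bound steady responses. Recall that $H\le\mathcal Ew^4$ implies $|u|\le w/\nu$.

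*Upper bound for the driver.* We claim that, for small $q$, every steady response has $H_1\le\mathcal Ew_1^4$ with $w_1=(1+\varepsilon)w_*$. Otherwise there is a sequence $q\to0$ with $\sup H_1=\mathcal Ew^4$ and $w>w_1$. Choose $t_*$ with $H_1(t_*)\ge\sup H_1-1$, and fix $L\in2\pi\mathbb N$.

By Lemma 1, the energy dissipated for $-L\le\tau\le0$ is at least $\frac12d_0Sw^2L(1-o(1))$. To bound the work, note that for every real $\xi$,

$$\left|\int_{-L}^0e^{i\xi\tau}\Phi'(\tau+\theta_0)\,d\tau\right|\le\tfrac12\Phi_1L+C,$$

with an absolute constant $C$. Indeed, at most one odd integer is at distance less than 1 from $\xi$, we have $n\Phi_n\le\Phi_1$, and $\sum n\Phi_n<\infty$.

The work of the external force is thus at most $Fw(\frac12\Phi_1L+C+o(1))$, whatever $\Omega$ is. The energy cannot fall by more than 1 over the window, so (6) gives

$$\frac{w}{w_*}\le1+\frac{2C}{\Phi_1L}+o(1).$$

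This is a contradiction for large $L$.

*Upper bound for the receiver.* Suppose that along a sequence $q\to0$,

$$\sup H_2=\mathcal Ew^4,\qquad N:=w/w_1\ge(1+\varepsilon)(2/\pi)\ell .$$

Put $U=y/w$ and $V=x/w_1$, and use the time $\tau$ of scale $w$. By (13), each oscillator has $p=O(q^2)$ in its own scale.

Let $\chi$ be the centered Gaussian density with standard deviation $\ell$, and let $\tilde H=\chi*H_2$, with the convolution taken in $\tau$. The quantity $\frac12U'^2+\frac14U^4$ has derivative $pU'=O(q^2)$. Hence $\tilde H=H_2+O(q^2\ell w^4)$.

A bounded $C^1$ function has points arbitrarily close to its supremum in value at which its derivative is arbitrarily small. We can therefore choose $\tau=0$ so that $\tilde H(0)\ge\sup\tilde H-1$ and $|\tilde H'(0)|\le1/w$. Then $H_2\sim\mathcal Ew^4$ uniformly for $|\tau|\le\ell^{5/3}$.

Since $\min G>0$, Lemma 1 gives $\mathcal D_2\ge c_0qw^3$ on this interval, for some fixed $c_0>0$. Averaging (6) against $\chi$ gives

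$$c\,w_1w^2\int\chi VU'\,d\tau\ge\int\chi\,\mathcal D_2\,d\tau-1 .$$

As $w\ge w_1$, there is a fixed $c_1>0$ with

$$\int\chi VU'\,d\tau\ge c_1q.\tag{18}$$

We now show that this integral is $o(q)$. Let $U_0$ and $V_0$ be the free cubic oscillations with the same data as $U$ and $V$ at $\tau=0$:

$$U_0=B_0\Phi(B_0\tau+\theta_0),\quad B_0\to1,\qquad V_0=B_1\Phi(B_1\tau/N+\theta_1),\quad0\le B_1\le1 .$$

For $|\tau|\le\ell^{5/3}$, Eq. (14) gives $U'-U_0'=O(q^2\ell^{10/3})$. In the driver's own time $\tau/N$, this interval has length $O(\ell^{2/3})$. Gronwall's inequality therefore gives $V-V_0=O(q^2e^{C\ell^{2/3}})$. Both errors are $o(q)$.

The mass of $\chi$ outside the interval is $O(e^{-\ell^{4/3}/2})=o(q)$. Inserting (11) and using the Fourier transform of $\chi$, we obtain

$$\left|\int\chi VU'\,d\tau\right|\le C\sum_{n,j\text{ odd}}\Phi_n\,j\Phi_j\exp\left[-\tfrac12\ell^2\left(jB_0-nB_1/N\right)^2\right]+o(q).$$

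If $n\le(1-\varepsilon/2)N$, the frequency difference is at least $\varepsilon/4$ for small $q$. These terms contribute $O(e^{-\varepsilon^2\ell^2/32})=o(q)$. The remaining terms contribute

$$O\left(e^{-\pi(1-\varepsilon/2)N/2}\right)=O\left(q^{(1-\varepsilon/2)(1+\varepsilon)}\right)=o(q).$$

This contradicts (18). Hence $Y_{\max}\le(1+\varepsilon)^2(2/\pi)\ell X_*$ for small $q$. ∎

### E. Locking to high harmonics

We construct solutions of the Caputo initial-value problem that remain in resonance for all time. The proof combines the Melnikov work integral [10] with Ważewski's shooting principle [18]. It must also control the memory and allow the resonance order to diverge.

**Lemma 3.** Consider (12) with $t_*=0$ and $q\to0$. Suppose that $\hat\kappa$, $\hat\mu$ and $\sup|\hat f|$ are $O(q^2)$. Let $P=2\pi n$ with a positive integer $n=O(\ell)$, and let $\delta$ satisfy $q^{3/2}=O(\delta)$ and $\delta=O(q)$. Suppose there are phases $\alpha_k$ and a function $m$ such that

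$$\alpha_{k+1}-\alpha_k=o(P\delta),\qquad m(0)=0,\qquad m'(0)\asymp1,\qquad m''=O(1),$$

and, with $\varphi(\tau)=\Phi(\tau+\alpha_k+\rho)$,

$$\frac1P\int_{kP}^{(k+1)P}\left(\hat f-\hat\mu D^q\varphi\right)\varphi'\,d\tau=\delta^2\left[m(\rho)+o(1)\right].\tag{19}$$

Here $D^q\varphi$ is given by (4), and all estimates are uniform in $k\ge0$ and $|\rho|\le1$. Then, for small $q$, some Caputo solution has $B=1+O(\delta)$ and $\theta'=1+O(\delta)$ for all $\tau\ge0$, and $\theta(kP)-kP-\alpha_k$ is bounded.

*Proof.* Put

$$\rho_k=\theta(kP)-kP-\alpha_k,\qquad v_k=\frac{B(kP)-1}{\delta},$$

and suppose that $|\rho_j|,|v_j|\le1$ for $j\le k$. While $B\le2$ over the past, $p=O(q^2)$. By (14), $B$ then changes by $O(Pq^2)=o(\delta)$ in one step. Thus $B$ and $\theta'$ are $1+O(\delta)$ up to time $(k+1)P$, and

$$\rho_{k+1}-\rho_k=P\delta\left[v_k+o(1)\right].\tag{20}$$

Let $L=q^{-1/5}$, and let $k_0$ be the first index with $k_0P\ge L$. Before time $k_0P$, the variable $v$ changes by $O(Lq^2/\delta)=o(1)$ and $\rho$ changes by $O(L\delta)=o(1)$.

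For $k\ge k_0$, take $\varphi=\Phi(\cdot+\alpha_k+\rho_k)$. On $[kP-L,(k+1)P]$, both $U-\varphi$ and its derivative are $O(L\delta)$. We claim that for $kP\le\tau\le(k+1)P$,

$$D^qU=D^q\varphi-\frac{U(0)\,\tau^{-q}}{\Gamma(1-q)}+O\left(L\delta+q/L\right).\tag{21}$$

To see this, apply the first formula in (4) to $U-\varphi$ and split the integral.

- The range $s\le L$ contributes $O(L\delta)$. So does the term $(U-\varphi)(\tau)$ on $s>L$.
- The term $\varphi(\tau-s)$ on $s>L$ contributes $O(q/L)$, by integration by parts.
- Since $U=\Phi(\theta)\theta'+O(\delta)$, its integral over a past interval of length $s$ is $O(1+\delta s)$. Integrating by parts, $U(\tau-s)$ on $L<s<\tau$ contributes $O(q/L+\delta)$.
- The constant prehistory on $s>\tau$ gives the explicit term in (21).

The change of $\mathcal EB^4$ over the step is $\int pU'\,d\tau$. We have $\int\varphi\varphi'\,d\tau=0$, and an integration by parts gives $\int\tau^{-q}\varphi'\,d\tau=O(Pq/L)$. By (21), the change therefore equals the integral in (19), up to

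$$O\left(Pq^2(L\delta+q/L)\right)=o(P\delta^2).$$

Since $4\mathcal E=\nu^{-4}$, we obtain

$$v_{k+1}-v_k=P\delta\left[\nu^4m(\rho_k)+o(1)\right]\qquad(k\ge k_0).\tag{22}$$

Set $\lambda=\nu^2\sqrt{m'(0)}$ and $z^\pm=v\pm\lambda\rho$. Fix a small $r>0$. For small $q$ and $|z_k^\pm|\le2r$, Eqs. (20) and (22) give

$$z^\pm_{k+1}-z^\pm_k=P\delta\left(\pm\lambda z_k^\pm+e_k^\pm\right),\qquad|e_k^\pm|\le\lambda r/4 .$$

Choose initial data with $z_0^-=0$ and $z_0^+\in[-r,r]$. As long as $|z^+|<2r$, the bound $|z^-|\le r$ persists. Once $|z^+|>r/2$, it grows without changing sign until it reaches $2r$.

Let $\mathcal S_\pm$ be the set of values $z_0^+$ for which $\pm z_k^+>r/2$ at some $k\ge k_0$, with $|z_j^+|<2r$ for $k_0\le j\le k$. These sets are disjoint by the preceding remark and open by continuous dependence. They contain $r$ and $-r$, respectively. Since $[-r,r]$ is connected, some value belongs to neither. The steps are $o(1)$, so this solution has $|z_k^+|\le r/2$ for all $k\ge k_0$. ∎

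*Proof of (17), driver.* Use the scale $w=\Omega=(1-\varepsilon)w_*$ and $P=2\pi$, so that $\hat f=F\Omega^{-3}\cos\tau$. For a constant phase $\alpha_k=\alpha$, the left side of (19) is

$$-\frac{F\Phi_1}{2\Omega^3}\sin(\alpha+\rho)-\frac{\mu_1\Omega^{q-2}}2\sin\frac{\pi q}2\sum_j j^{1+q}\Phi_j^2=\frac{F\Phi_1}{2\Omega^3}\left[-\sin(\alpha+\rho)-(1-\varepsilon)+o(1)\right].$$

Lemma 3 applies with $\alpha=\pi+\arcsin(1-\varepsilon)$ and $\delta^2=F\Phi_1/(2\Omega^3)\asymp q^3$. We fix the resulting solution. On its $k$th forcing period,

$$x=\Omega\left[\Phi(\Omega t+\phi_k)+O(q^{3/2})\right],\qquad\phi_{k+1}-\phi_k=O(q^{3/2}).\tag{23}$$

*Proof of (17), receiver.* Use the scale $w=n\Omega$, with $P=2\pi n$ and $\alpha_k=n\phi_k+\pi$. On step $k$,

$$\hat f=cn^{-3}\Omega^{-2}\left[\Phi(\tau/n+\phi_k)+O(q^{3/2})\right].$$

By (11), the leading part of $\hat f$ contributes $\delta^2m(\rho)$ to (19), where

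$$\delta^2=\frac{c\,\Phi_1\Phi_n}{2n^3\Omega^2},\qquad m(\rho)=\sum_{j\text{ odd}}\frac{j\,\Phi_j\Phi_{jn}}{\Phi_1\Phi_n}\sin j\rho .$$

Since $0<\Phi_{jn}\le\Phi_n$, the conditions on $m$ hold uniformly in $n$. The restriction on $n$ gives $\Phi_n\ge q^{1-\varepsilon}$, so $q^3=o(\delta^2)$ and $\delta=O(q)$.

The remaining terms are negligible. The error in $\hat f$ has relative size $q^{3/2}/\Phi_n=o(1)$. The damping term in (19) is $O(q^3)=o(\delta^2)$. The drift of $\alpha_k$ is $O(nq^{3/2})=o(P\delta)$.

Lemma 3 now gives a locked receiver with $|Y|\sim n\Omega/\nu$, while $|X|\sim\Omega/\nu=(1-\varepsilon)X_*$. This completes the proof of Theorem 3. ∎

### F. Influence of detuning and of further receivers

For $\beta=0$, tuning $R_1$ and $R_2$ to vanish at the same frequency gives the superposed amplitude $cF/(d_1d_2)\asymp q^{-2}$. Theorem 3 shows that any fixed $\beta>0$ removes this growth. Its estimates are uniform over the compact parameter set, so even a detuning that varies with $q$ within that set cannot change (16). Detuning can move and reshape individual peaks, as observed in [1], but it does not affect the leading term of the maximal response.

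The result also extends to longer cascades.

**Corollary.** Consider a chain of fixed length $J$, in which each oscillator after the first is driven by its predecessor as in (2), with common order $q$. As $q\to0$, the maximal sustained amplitude of the last oscillator is asymptotic to $X_*(2\ell/\pi)^{J-1}$.

*Proof.* Theorem 1's boundedness argument applies link by link. The receiver bound in Sec. IV D uses only that the predecessor has $H\le\mathcal Ew_1^4$ with $w_1\ge w_*$, and has $p=O(q^2)$ in that scale. These properties pass to the next oscillator, so the upper bound iterates.

For the lower bound, take $\varepsilon<1/J$. At link $j$, use the largest odd $n_j\le(1-j\varepsilon)2\ell/\pi$. The corresponding $\delta_j$ equals $q^{(3-j\varepsilon)/2}$ up to powers of $\ell$. The predecessor satisfies the analogue of (23) with error $O(\delta_{j-1})$, where $\delta_0=q^{3/2}$. This error is both $o(\delta_j)$ and $o(\Phi_{n_j})$, so Lemma 3 applies at each link. Finally, let $\varepsilon\to0$. ∎

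Each link therefore multiplies the attainable amplitude by $2\ell/\pi$. A single-harmonic description, such as the one that gives saturation in viscous chains [4], cannot contain these motions.

## V. Conclusion

We have given a rigorous account of resonance in the system of [1]. The mean coupling power is negative for every solution and measures the dissipation of the receiver. Transmitted and storage-dominated responses both exist throughout the range from the baseline to the detuned parameters, and the absorption ratio distinguishes them.

For small fractional order, the driver can sustain at most $X_*(1+o(1))$, and the receiver at most $(2/\pi)\ln(1/q)$ times as much. Solutions of the original Caputo equations attain both constants asymptotically. The optimal receiver motion is the top of a ladder of harmonic lockings that coexist at one forcing frequency.

The results have limits. We have not proved stability of the periodic responses in Theorem 2, and we do not identify them with the particular peaks plotted in [1]. The locked solutions of Theorem 3 are selected by shooting near a saddle, and we make no claim that they attract an open set of initial conditions. Theorem 3 also gives no explicit threshold for $q$. Finding stable lockings and estimating their basins are natural next steps.
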